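\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The phase transition in graph processes with an arbitrary bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biased graph process $\G_K(n)$ builds a graph on $n$ vertices one edge at a time. A missing edge has weight $1$ if both of its endpoints are isolated, and weight $K$ otherwise. Amir, Gurel-Gurevich, Lubetzky and Singer showed that for fixed $K$ a giant component appears after $t_c(K)\frac n2$ edges, and that $t_c(K)\sim4/\sqrt{3K}$ as $K\to\infty$.

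We describe this transition for an arbitrary bias $K=K(n)$. Whenever $K=o(n)$, it takes place at $t_c(K)$, in a window of relative width $((1+K)/n)^{1/3}$. We find the limit law of the largest components inside the window, and their asymptotic sizes on both sides of it. The range $K=o(n)$ is best possible: for $K=\Omega(n)$ there is no subcritical phase, and we identify the limit there as well. For $1\ll K\ll n$ the growth of the giant has a closed form, and $t_c(K)=\frac4{\sqrt{3K}}-\frac{\log K}{2K}+O(1/K)$. The method also gives the asymptotic size of the second largest component of every bounded-size Achlioptas process, throughout the barely supercritical phase.
\end{abstract}

\section{Introduction}
\subsection{The biased process and the scaling window}

The Erd\H{o}s--R\'enyi process starts from $n$ isolated vertices and adds a uniformly chosen missing edge at each step. Its phase transition at $n/2$ edges \cite{ER} is understood in detail. Suppose that $\delta\to0$ and $\delta^3n\to\infty$. After $(1-\delta)n/2$ edges the largest component has about $2\delta^{-2}\log(\delta^3n)$ vertices. After $(1+\delta)n/2$ edges it has about $2\delta n$, and the second largest has about $2\delta^{-2}\log(\delta^3n)$ \cite{Bol,Luc}. Aldous \cite{Ald} found the limit law in the window $\delta=O(n^{-1/3})$.

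Amir, Gurel-Gurevich, Lubetzky and Singer \cite{AGLS} studied a biased version of this process, suggested by Benjamini as a model for an epidemic. An edge that touches a non-isolated vertex is $K$ times as likely to be chosen as an edge between two isolated vertices. For fixed $K$, they showed that the largest component passes from logarithmic to linear size at a time $t_c(K)$ given by a system of differential equations. Using matched asymptotics, they found that $t_c(K)\sim4/\sqrt{3K}$ as $K\to\infty$. A related model is treated in \cite{AL}.

These results let $n\to\infty$ first and $K\to\infty$ afterwards, and they stay a fixed distance from $t_c$. The first restriction is built into the proof, which compares $\G_K$ with an Erd\H{o}s--R\'enyi process that runs $\max\{K,1/K\}$ times faster or slower.

Much more is now known about a neighboring family, the Achlioptas processes with bounded-size rules. Spencer and Wormald \cite{SW} located their critical time. Bhamidi, Budhiraja and Wang \cite{BBW} found the limit in the window. Riordan and Warnke \cite{RW} found the size of the largest component on both sides of the window, and showed that the second largest supercritical component is of smaller order than the giant. For one rule, the Bohman--Frieze process, Kang and Riordan \cite{KR} recently determined the size of the second largest component, including its fluctuations, under the condition $\delta^6n\to\infty$. In all of these results the rule is fixed as $n\to\infty$.

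In this paper the bias may depend on $n$ in any way. We show that $\G_K$ has a sharp transition precisely when $K=o(n)$, and we determine the sizes of the largest components below, inside and above its window. For fixed $K$ the process is essentially a randomized bounded-size rule, and most of Theorem \ref{thm:main} is then the expected analogue of \cite{BBW,RW}. What is new is the whole range of $K$, and the size of the second largest component all the way down to the window. We prove the latter for every bounded-size rule as well.

We follow the general plan of \cite{JS,BBW}: track two moments of the component sizes until shortly before the critical time, and then compare the process with a multiplicative coalescent. Two devices make the estimates uniform in $K$. First, we track quantities that do not change when two isolated vertices are joined, so that $K$ drops out of their drift. Second, we evaluate a generating function of the component sizes along a random curve, chosen to cancel its nonlinear drift. This is a random form of the method of characteristics, which is classical for coagulation equations; see \cite{KPS} for the corresponding equation of the Bohman--Frieze process.

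\subsection{Notations and main results}

Let $\G_K^m$ be the graph after $m$ steps. At each step a missing edge is chosen with probability proportional to its weight, which is $1$ if both endpoints are isolated and $K$ otherwise. When fewer than two isolated vertices remain, the choice is uniform. Let $L_j$ be the number of vertices in the $j$-th largest component, and let
\[
S_k=\frac1n\sum_C|C|^k,\qquad \ell=\sqrt{1+K},\qquad N=\frac n{1+K},
\]
where $C$ runs over the components. We write $f\lesssim g$ for $f=O(g)$ with a constant independent of $n$ and $K$, and $f\asymp g$ if $f\lesssim g\lesssim f$. For random variables, $X\sim f$ means that $X/f\to1$ in probability, and $O_p,o_p$ have their usual meaning. An event holds \emph{with high probability} (whp) if its probability tends to $1$. Numbers of steps are rounded down.

For $K>0$ put $b=1/K$, and consider the following system in a variable $s\ge0$:
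\begin{equation}\label{eq:ode}
y'=-y-g,\qquad z'=z^2+g,\qquad z_3'=3zz_3+3g,\qquad t'=1+g,\qquad\text{where }g=(b-1)y^2,
\end{equation}
with $y(0)=z(0)=z_3(0)=1$ and $t(0)=0$. As functions of $t$, the pair $y,z$ solves the equations of \cite{AGLS}. Let $\tau$ be the blow-up time of $z$, and define
\[
t_c=t(\tau),\qquad A=\lim_{s\uparrow\tau}z_3(s)/z(s)^3,\qquad B=t'(\tau),\qquad m_c=t_c\,n/2.
\]
Thus $t_c$ is the critical time of \cite{AGLS}. For $K=0$ put $t_c=\frac32$, $A=\frac12$ and $B=1$.

Let $\mathbf W$ be a standard Brownian motion, and let $\gamma_1(\lambda)\ge\gamma_2(\lambda)\ge\dots$ be the lengths of the excursions of $\mathbf W(r)+\lambda r-r^2/2$ above its past minimum. Our main theorem describes the transition for all $K=o(n)$:

\begin{theorem}\label{thm:main}
Let $K=K(n)\ge0$ satisfy $K=o(n)$. Let $m=(t_c+B\delta)n/2$, where $\delta=\delta(n)\to0$, and put $\lambda=\delta(n/A^2)^{1/3}$. Then $\G_K^m$ satisfies the following for every fixed $j$.
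\begin{enumerate}
\item Subcritical phase: if $\lambda\to-\infty$, then $L_j\sim2A\delta^{-2}\log(|\lambda|^3)$.
\item Critical window: if $\lambda\to\lambda_0\in\mathbb R$, then $(A/n^2)^{1/3}(L_1,\dots,L_j)$ converges in distribution to $(\gamma_1(\lambda_0),\dots,\gamma_j(\lambda_0))$.
\item Supercritical phase: if $\lambda\to\infty$, then $L_1\sim2\delta n/A$, and $L_j\sim2A\delta^{-2}\log(\lambda^3)$ for $j\ge2$.
\end{enumerate}
\end{theorem}

The next theorem describes the constants:

\begin{theorem}\label{thm:const}
For all $K\ge0$ we have $A\asymp\ell$ and $B\asymp t_c\asymp1/\ell$. These three quantities are continuous at $K=0$. As $K\to\infty$,
\[
t_c=\frac4{\sqrt{3K}}-\frac{\log K}{2K}+O\Big(\frac1K\Big),\qquad A\sim\frac{4\sqrt K}{3\sqrt3},\qquad B\sim t_c.
\]
\end{theorem}

So the window consists of $\Theta(n^{2/3}(1+K)^{-1/6})$ steps, and the largest critical components have that order as well. In Theorem \ref{thm:main}, $\delta$ may tend to $0$ arbitrarily slowly. By monotonicity, for fixed $\eta>0$ we get $L_1=O_p(\ell\log N)=o_p(m_c)$ after $(1-\eta)m_c$ steps, and $m_c/L_1=O_p(1)$ after $(1+\eta)m_c$ steps. When $K\to\infty$ the graph has only $o(n)$ edges at this point, and a giant component is one whose size is comparable to the number of edges.

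Given weights $(w_i)_{i\in\cB}$ and $q\ge0$, the \emph{multiplicative graph} $R(\cB,q)$ joins each pair $i\ne j$ independently with probability $1-e^{-qw_iw_j}$. The weight of a component is the sum of the weights of its elements.

For $\nu\ge0$ define a random probability vector $(p_i)$ as follows. Let $T_0=0$, and let $T_1<T_2<\dots$ be the points of a Poisson process of rate $\nu/2$ on $(0,\infty)$; there are none if $\nu=0$. Let $\zeta_0,\zeta_1,\dots$ be independent with density $xe^{-x}$ on $(0,\infty)$. Put $v_i=e^{-T_i}\zeta_i$ and $p_i=v_i/\sum_jv_j$. The following theorem treats a large bias, and shows that the assumption $K=o(n)$ cannot be relaxed:

\begin{theorem}\label{thm:large}
Let $K=K(n)\to\infty$.
\begin{enumerate}
\item If $K=o(n)$ and $m/m_c\to r\in(0,\infty)$, then $L_1/m\to\beta(r)$ and $L_2/m\to0$ in probability. Here $\beta(r)=0$ for $r\le1$, and
\[
\beta(r)=\frac{r^2-3+r\sqrt{r^2+3}}{2r^2}\qquad\text{for }r\ge1.
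\]
\item If $n/K\to\nu\in[0,\infty)$, $m\to\infty$ and $m/\sqrt n\to r\in[0,\infty)$, then $(L_1,\dots,L_j)/m$ converges in distribution to the $j$ largest component weights of the multiplicative graph with weights $(p_i)$ and $q=r^2/2$.
\end{enumerate}
\end{theorem}

In the second case the limit of $L_1/m$ is positive even when $r=0$, so there is no subcritical phase.

Our last result concerns \emph{bounded-size rules}. Such a rule has parameters $k$ and $D$. At each step it samples $k$ vertices, independently and uniformly, and joins two of them. The choice of the two is a function of the $k$ values $\min\{|C|,D+1\}$, where $C$ is the component of a sampled vertex. Achlioptas processes correspond to $k=4$. Riordan and Warnke \cite[Theorem 1.1]{RW} proved that each rule has a critical time $t_*$ and constants $c_2,c_3,\ldots>0$ with the following property: if $\delta\to0$ and $\delta^3n\to\infty$, then
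\begin{equation}\label{eq:RW}
S_r\sim c_r\delta^{3-2r}\quad\text{after }(t_*-\delta)n\text{ steps, for every fixed }r\ge2.
\end{equation}

\begin{theorem}\label{thm:bsr}
Fix a bounded-size rule and $j\ge2$. If $\delta\to0$ and $\delta^3n\to\infty$, then after $(t_*+\delta)n$ steps
\[
L_j\sim\frac{2c_3}{c_2}\,\delta^{-2}\log(\delta^3n).
\]
\end{theorem}

This is less precise than the result of \cite{KR} where both apply, but it holds for every rule and under the optimal condition $\delta^3n\to\infty$.

The paper is organized as follows. Section \ref{sec:mult} studies graphs that lie between two nearly critical multiplicative graphs. Section \ref{sec:iso} controls the isolated vertices and the number of edges. In Section \ref{sec:susc} we track the susceptibility and prove Theorem \ref{thm:main}. Theorems \ref{thm:bsr} and \ref{thm:large} are proved in Sections \ref{sec:bsr} and \ref{sec:large}. Section \ref{sec:ode} analyzes \eqref{eq:ode} and proves Theorem \ref{thm:const}; it does not depend on the other sections. Section \ref{sec:end} lists open problems.

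\section{Approximation by multiplicative graphs}\label{sec:mult}
\subsection{Nearly critical multiplicative graphs}

In this section $\cB$ is finite, and we call its elements \emph{blocks}. Write $\sigma_k(\Gamma)=\sum_{i\in\Gamma}w_i^k$ and $\sigma_k=\sigma_k(\cB)$. Let $W_j$ be the $j$-th largest component weight of $R(\cB,q)$. We use two known results.

\begin{theorem}[{\cite[Proposition 4]{Ald}}]\label{thm:aldous}
Suppose that a sequence of multiplicative graphs satisfies $\sigma_3/\sigma_2^3\to1$, $q-1/\sigma_2\to\lambda_0$ and $\max_iw_i/\sigma_2\to0$. Then $(W_j)_{j\ge1}$ converges in distribution to $(\gamma_j(\lambda_0))_{j\ge1}$.
\end{theorem}

\begin{lemma}[{\cite[Section 2]{Lim}}]\label{lem:walk}
Let $\xi_i$ be independent exponential variables with rates $qw_i$, and let $Z(r)=\sum_iw_i\one_{\{\xi_i\le r\}}-r$. Group the blocks according to the excursion of $Z$ above its past infimum that contains $\xi_i$. The groups are distributed as the components of $R(\cB,q)$, and the length of each excursion is the weight of its group.
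\end{lemma}

To treat the two sides of the window, put
\[
\epsilon=q\sigma_2-1,\qquad\theta=\frac{|\epsilon|\sigma_2}{\sigma_3},\qquad u=\frac{\sigma_3}{\epsilon^2\sigma_2},\qquad\Lambda=\frac{|\epsilon|^3\sigma_2^3}{\sigma_3^2}.
\]

\begin{definition}
A sequence $(\cB,q)$ is \emph{regular} if $\epsilon\to0$, $\Lambda\to\infty$, and
\begin{equation}\label{eq:reg}
\sum_iw_i^3\big(e^{C\theta w_i}-1\big)=o(\sigma_3)\quad\text{for every fixed }C>0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:rank1}
Let $(\cB,q)$ be regular.
\begin{enumerate}
\item If $\epsilon<0$, then $W_j\sim2u\log\Lambda$ for every fixed $j$.
\item If $\epsilon>0$, then whp $R(\cB,q)$ has a component $\Gamma$ with
\begin{equation}\label{eq:typ}
\sigma_1(\Gamma)=(2+o(1))\Lambda u,\qquad\sigma_2(\Gamma)=(2+o(1))\epsilon\sigma_2,\qquad\sigma_3(\Gamma)=o(\sigma_3).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
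Multiplying the weights by $\theta$ and dividing $q$ by $\theta^2$ changes neither the graph nor $\epsilon$ and $\Lambda$. So assume that $\theta=1$. Then
\[
\sigma_3=\Lambda,\qquad\sigma_2=\Lambda/|\epsilon|,\qquad u=1/|\epsilon|,\qquad q=(1+\epsilon)|\epsilon|/\Lambda,
\]
and \eqref{eq:reg} gives $\sigma_4+\sigma_5=o(\Lambda)$. Run the walk of Lemma \ref{lem:walk} at speed $u$. Now $\xi_i$ has rate $(1+\epsilon)w_i/\Lambda$, the walk is $Z(r)=\sum w_i\one_{\{\xi_i\le r\}}-ru$, and an excursion of length $r$ has weight $ru$.

Let $U_r=\{i:\xi_i\le r\}$. For $r\le3\Lambda$, the variable $\sigma_2(U_r)$ has mean $r+o(\Lambda)$ and variance $O(\sigma_5)$, and $\sigma_3(U_r)$ has mean $O(\sigma_4)$. Both are monotone in $r$, so
\begin{equation}\label{eq:used}
\sup_{r\le3\Lambda}|\sigma_2(U_r)-r|=o_p(\Lambda),\qquad\sigma_3(U_{3\Lambda})=o_p(\Lambda).
\end{equation}
Compensating the jumps gives
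\begin{equation}\label{eq:walk}
Z(r)=\cM(r)+\int_0^r\Big(\operatorname{sgn}\epsilon-(1+\epsilon)\frac{\sigma_2(U_v)}\Lambda\Big)dv,\qquad\frac{d\langle\cM\rangle}{dr}=(1+\epsilon)\Big(1-\frac{\sigma_3(U_r)}\Lambda\Big),
\end{equation}
where $\cM$ is a martingale.

Suppose that $\epsilon>0$. By \eqref{eq:used}, \eqref{eq:walk} and Doob's inequality, $Z(r)=r-r^2/(2\Lambda)+o_p(\Lambda)$ uniformly on $[0,3\Lambda]$. Hence some excursion starts at time $o_p(\Lambda)$ and ends at time $(2+o_p(1))\Lambda$. By \eqref{eq:used}, its group satisfies \eqref{eq:typ}.

Now suppose that $\epsilon<0$. We begin with the upper bound. By \eqref{eq:reg},
\[
a:=1-q\sum_jw_j(e^{w_j}-1)=1-q\sigma_2-(\tfrac12+o(1))q\sigma_3=(\tfrac12+o(1))|\epsilon|.
\]
Consider the branching process in which a particle of type $i$ has a Poisson number of children of type $j$, with mean $qw_iw_j$. The weight of the component of $i$ is stochastically dominated by the total weight $W(i)$ of this process started from $i$. Induction on the number of generations gives $\E e^{aW(i)}\le e^{w_i}$, because $aw_i+\sum_jqw_iw_j(e^{w_j}-1)=w_i$. Therefore
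\[
\E\sum_jW_j(e^{aW_j}-1)\le\sum_iw_i(e^{w_i}-1)=(1+o(1))\Lambda u.
\]
By Markov's inequality, whp $W_1\le(2+\eta)u\log\Lambda$ for every fixed $\eta>0$.

For the lower bound, fix $\eta\in(0,\frac19)$ and an integer $h$, and cut $[0,\eta\Lambda]$ into intervals of length $h$. Call a time $r$ \emph{safe} if $\sigma_2(U_r)\le2\eta\Lambda$ and $\sigma_3(U_r)\le\eta_n\Lambda$. If $\eta_n\to0$ slowly enough, then whp every $r\le\eta\Lambda$ is safe, by \eqref{eq:used}.

Condition on the history up to a safe time. During the next $h$ units of time, $\sigma_2(U_r)$ and $\sigma_3(U_r)$ grow by $O(h)$ in expectation. So with probability $1-o(1)$ the integrand in \eqref{eq:walk} stays above $-\mu$, where $\mu=1+3\eta$, and $d\langle\cM\rangle/dr=1+o(1)$. The fourth powers of the jumps have expected sum $O(h\sigma_5/\Lambda)=o(1)$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the increments of $\cM$ on this interval converge to Brownian motion, uniformly in the history.

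Call an interval \emph{good} if $Z$ increases by more than $1$ across it and stays less than $h$ below its initial value. As $h\to\infty$ we have $\Pr[\mathbf W(h)-\mu h>1]=e^{-(\mu^2/2+o(1))h}$. Given this event, the Brownian bridge formula shows that $\mathbf W(r)-\mu r$ stays above $-h$ on $[0,h]$ with probability at least $1-e^{-2h}$. Since $\mu^2<1+7\eta$, we can fix $h$ so that, for large $n$, an interval starting at a safe time is good with conditional probability at least $e^{-(1+7\eta)h/2}$.

Let $k=\lfloor2(1-8\eta)h^{-1}\log\Lambda\rfloor$. Given the past, with probability at least $\Lambda^{-1+\eta}$ each of the next $k$ intervals is good or starts at an unsafe time. Split $[0,\eta\Lambda]$ into $2j$ equal parts. Each part contains $\Omega(\Lambda/\log\Lambda)$ disjoint runs of $k$ intervals, so whp each part contains a run of $k$ good intervals. After the first $h$ intervals of such a run, $Z$ stays strictly above its value at the start of the run. The remaining intervals therefore lie in one excursion, of length at least $(k-h)h$. By the upper bound, the runs in the odd-numbered parts give distinct excursions. Letting $\eta\to0$ completes the proof.
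\end{proof}

\subsection{Graphs that lie between two multiplicative graphs}

Suppose that the $n$ vertices are partitioned into blocks $i\in\cB^+$, and that $w_i$ is at least the number of vertices in block $i$. Let $\cB^-\subset\cB^+$ be a set of blocks for which equality holds, and let $q^-\le q^+$. Couple $R^\pm=R(\cB^\pm,q^\pm)$ so that $R^-\subset R^+$ and different pairs of blocks are independent. A graph $G$ on the $n$ vertices is \emph{sandwiched} if the following two conditions hold:
\begin{itemize}
\item every edge of $G$ lies within a block or joins two blocks that are adjacent in $R^+$;
\item the vertices of each component of $R^-$ lie in a single component of $G$.
\end{itemize}
In this case, for every $j$,
\begin{equation}\label{eq:partial}
\sum_{i\le j}W_i(R^-)\le\sum_{i\le j}L_i(G)\le\sum_{i\le j}W_i(R^+).
\end{equation}
The second largest component is not monotone, so \eqref{eq:partial} does not determine its size in the supercritical phase. We use instead a two-sided form of the duality principle of \cite{Bol,Luc}.

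\begin{proposition}\label{prop:sandwich}
Let $(\cB^+,q^+)$ be regular, with parameters $\epsilon,u,\Lambda$. Suppose that $q^-\sigma_2(\cB^-)=1+\epsilon+o(\epsilon)$, that $\sigma_3(\cB^-)\sim\sigma_3(\cB^+)$, and that $G$ is sandwiched whp. If $\epsilon<0$, then $L_j(G)\sim2u\log\Lambda$ for every fixed $j$. If $\epsilon>0$, then $L_1(G)\sim2\Lambda u$, and $L_j(G)\sim2u\log\Lambda$ for every fixed $j\ge2$.
\end{proposition}

\begin{proof}
We have $q^+\sigma_2(\cB^+\setminus\cB^-)\le q^+\sigma_2(\cB^+)-q^-\sigma_2(\cB^-)=o(\epsilon)$. Hence $(\cB^-,q^-)$ is regular, with asymptotically the same parameters. Fix $j$ and $\eta\in(0,\frac12)$, and put $L=u\log\Lambda$.

Let $\epsilon<0$. By Lemma \ref{lem:rank1}, whp every component of $G$ has at most $(2+\eta)L$ vertices, and $R^-$ has $j$ components with at least $(2-\eta)L$ vertices. No component of $G$ can contain two of these, and the claim follows.

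Let $\epsilon>0$. Call $\Gamma\subset\cB^+$ \emph{typical} if it satisfies \eqref{eq:typ}. We fix the error terms so that whp each of $R^\pm$ has a typical component. For typical $\Gamma$,
\[
q^\pm\sigma_2(\cB^\pm\setminus\Gamma)=1-\epsilon+o(\epsilon),\qquad\sigma_3(\cB^\pm\setminus\Gamma)\sim\sigma_3(\cB^+).
\]
So both $(\cB^\pm\setminus\Gamma,q^\pm)$ are regular and subcritical, with asymptotically the same $u$ and $\Lambda$. Let $\mathcal E_\Gamma$ be the event that, in both $R^+-\Gamma$ and $R^--\Gamma$, the $j$ largest component weights lie between $(2-\eta)L$ and $(2+\eta)L$. Lemma \ref{lem:rank1}, applied to the worst choice of $\Gamma$ for each $n$, gives $\Pr[\mathcal E_\Gamma]=1-o(1)$ uniformly.

Fix a sign, and let $\mathcal C_\Gamma$ be the event that $\Gamma$ is a component of $R^\pm$. It depends only on pairs that meet $\Gamma$, so it is independent of $\mathcal E_\Gamma$. On $\mathcal C_\Gamma\cap\mathcal E_\Gamma$ the set $\Gamma$ is the unique heaviest component, since $L=o(\Lambda u)$. These intersections are therefore disjoint. Summing over typical $\Gamma$, we get $\sum\Pr[\mathcal C_\Gamma]\le1+o(1)$, and then $\sum\Pr[\mathcal C_\Gamma\setminus\mathcal E_\Gamma]=o(1)$.

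Thus whp $R^\pm$ has a typical component $\Gamma^\pm$ for which $\mathcal E_{\Gamma^\pm}$ holds. We have $\Gamma^-\subset\Gamma^+$, because $\Gamma^-$ is too heavy to lie in $R^+-\Gamma^+$. The component of $G$ that contains $\Gamma^-$ lies within $\Gamma^+$, so it has $(2+o(1))\Lambda u$ vertices. Every other component of $G$ lies within a component of $R^+-\Gamma^-$, so it has at most $(2+\eta)L$ vertices. Finally, $R^--\Gamma^+$ has $j$ components with at least $(2-\eta)L$ vertices. They are disjoint from the largest component of $G$, and as before they lie in distinct components of $G$.
\end{proof}

\section{The isolation ratio and the number of edges}\label{sec:iso}
\subsection{The process in continuous time}

Let $K>0$. Let $G(s)$ be the process in which a missing edge is added at rate $b/n$ if both endpoints are isolated, and at rate $1/n$ otherwise. Its jump chain is $\G_K$. Let $M(s)$ be the number of edges and $Y(s)$ the fraction of isolated vertices. Let $V_k=S_k-Y$ be the contribution of the nontrivial components to $S_k$.

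Two components of sizes $a,a'$, not both $1$, merge at rate $aa'/n$. The joining of two isolated vertices will be called a \emph{nucleation}. Nucleations occur at total rate $n\chi/2$, where $\chi=bY(Y-1/n)$. The \emph{drift} of a process is the derivative of its compensator, and its \emph{variance rate} is the derivative of the predictable quadratic variation of its martingale part.

We need the following estimates on \eqref{eq:ode}, which are proved in Section \ref{sec:ode}. For $0\le s<\tau$, put
\[
\phi(s)=\exp\Big(-\int_0^sz\Big),\qquad\Delta(s)=\min\{1,\tau-s\}.
\]

\begin{proposition}\label{prop:ode}
The following hold uniformly in $K>0$.
\begin{enumerate}
\item $\tau\ge\frac12$ and $e^\tau\asymp\ell$. On $[0,\tau)$ we have $\phi\asymp e^{-s}\Delta$, $z\asymp1/\Delta$ and $z_3\lesssim1+\ell^{-2}\phi^{-3}$.
\item If $\Delta\le\frac14$, then $1/z=\Delta+O(\Delta^3)$ and $z_3=Az^3(1+O(\Delta^2))$.
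\item If $|s-\tau|\le\frac14$, then $t'(s)=B(1+O(|s-\tau|))$.
\end{enumerate}
\end{proposition}

\subsection{Concentration of $Y$ and $M$}

\begin{lemma}\label{lem:iso}
For $0<s\le\tau+1$,
\begin{gather}
\int_0^se^{-2r}\,\E\chi(r)\,dr\lesssim\ell^{-2},\qquad\E\big[b(Y-1/n)_+\big]\le2/s,\label{eq:chi}\\
\E|Y-y|\lesssim\ell^{-2}e^sN^{-1/2},\qquad\E|2M/n-t|\lesssim\ell^{-1}N^{-1/2}.\label{eq:Y}
\end{gather}
\end{lemma}

\begin{proof}
The drift of $Y$ is $-\mu$, where $\mu=Y(1-Y)+\chi\le1-Y+b$. Hence $\E(1-Y)\le\min\{1,be^s\}\lesssim\ell^{-2}e^s$, and the same bound holds for $1-y$. Integrating by parts,
\begin{equation}\label{eq:mu}
\int_0^se^{-2r}(\E\mu-y')\,dr\lesssim\ell^{-2}.
\end{equation}
This gives the first bound in \eqref{eq:chi}. The drift of $(Y-1/n)_+$ is at most $-\frac b2(Y-1/n)_+^2$, and Jensen's inequality gives the second.

Next, $y'=-y(1-y)-by^2$, and the variance rate of $Y$ is at most $2\mu/n$. The product $(Y-y)(by^2-\chi)$ is positive only if $y<Y<y+1/n$, so it is at most $by^2/n\le-y'/n$. Also $(Y-y)(y(1-y)-Y(1-Y))\le(Y-y)^2$. Therefore
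\[
\frac d{ds}\E(Y-y)^2\le2\,\E(Y-y)^2+\frac2n(\E\mu-y').
\]
By \eqref{eq:mu}, $\E(Y-y)^2\lesssim e^{2s}\ell^{-2}/n=e^{2s}\ell^{-4}/N$. This is the first bound in \eqref{eq:Y}.

The quantity $2M/n+Y$ is unchanged by nucleations. Its drift is $(1-Y)(1-1/n)-2M/n^2$, and its variance rate is at most $2(1-Y)/n$. Since $e^s\lesssim\ell$, it follows that $\E M\lesssim n/\ell$ and that the martingale part has variance $O(1/(\ell n))$. Now compare with $(t+y)'=1-y$:
\[
\E|2M/n-t|\lesssim\E|Y-y|+\int_0^s\E|Y-y|\,dr+\frac1n+\frac1{\sqrt{\ell n}}\lesssim\ell^{-1}N^{-1/2}.\qedhere
\]
\end{proof}

\section{The susceptibility near the critical time}\label{sec:susc}
\subsection{The moments of the component sizes}

Throughout this section $N\to\infty$, and $d=d(n)$ satisfies $N^{-1/3}\le d\to0$. Put
\[
\delta_0=d^{2/3},\qquad s_0=\tau-\delta_0,\qquad\omega=\log(1/d),\qquad x_0=\frac{\delta_0^2}{\omega^3\ell}.
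\]

\begin{proposition}\label{prop:moments}
Whp, $G(s_0)$ satisfies
\[
\frac1{S_2}=\delta_0+o(d),\qquad S_3=(1+o(1))A\delta_0^{-3},\qquad\frac1n\sum_C|C|^3e^{x_0|C|}\lesssim\omega\ell\delta_0^{-3}.
\]
\end{proposition}

\begin{proof}
Put $\psi=1/(\ell\phi)$ and $\kappa=\delta_0/\omega^2$. By Proposition \ref{prop:ode},
\begin{equation}\label{eq:int}
\psi(s_0)\asymp\frac1{\delta_0},\qquad\int_0^{s_0}\psi^2\lesssim\frac1{\delta_0},\qquad\int_0^{s_0}\phi\lesssim1.
\end{equation}

\medskip\noindent\emph{Step 1: an exponential moment.}
Define a continuous adapted process $x=x(s)$ by
\[
x(0)=\kappa,\qquad x'=-xJ,\qquad\text{where }J=\frac1n\sum_C|C|^2e^{x|C|}.
\]
Since $J\ge S_2\ge1$, we have $x\le\kappa e^{-s}$. Let $F(a)=a(a+1)(a+2)e^{xa}$, and put
\[
X=\frac1n\sum_{|C|\ge2}F(|C|),\qquad\tilde X=\frac1n\sum_{|C|\ge2}|C|F(|C|),\qquad\Xi(a,a')=F(a)\Big(e^{xa'}-1+\frac{3a'}ae^{xa'}\Big).
\]
When a component of size $a\ge2$ absorbs an isolated vertex, $nX$ grows by exactly $\Xi(a,1)$. When components of sizes $a,a'\ge2$ merge, $nX$ grows by at most $\Xi(a,a')+\Xi(a',a)$; this follows from the binomial theorem for rising factorials. Multiply by the rates $aa'/n$ and use $e^{xa'}-1\le xa'e^{xa'}$. These transitions then contribute at most $(x\tilde X+3X)J$ to the drift of $X$. The motion of $x$ contributes $-xJ\tilde X$, and nucleations contribute $12e^{2x}\chi$.

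Since $(x^3)'=-3Jx^3$, the drift of $x^3X$ is at most $12e^{2x}x^3\chi\lesssim\kappa^3e^{-3s}\chi$. By \eqref{eq:chi} and optional stopping, with probability $1-O(1/\omega)$,
\begin{equation}\label{eq:X}
x^3X\le\omega\kappa^3\ell^{-2}\quad\text{for all }s\le s_0.
\end{equation}

Let $\Phi(s)=\exp(-\int_0^sS_2)$. Let $T$ be the first time at which $s=s_0$, or the inequality in \eqref{eq:X} fails, or $|\log(\Phi/\phi)|=1$. We have $0\le J-S_2\le xX+2x$. Before $T$, as long as $x\ge\kappa\Phi/2$, we have $xX\lesssim\omega\kappa\psi^2$, and so $\int(J-S_2)\lesssim\omega\kappa/\delta_0=1/\omega$. By continuity, $x\asymp\kappa\Phi\asymp\kappa\phi$ on $[0,T]$. Hence, before $T$,
\begin{equation}\label{eq:V}
V_{3+k}\lesssim x^{-k}X\lesssim\omega\ell^{-2}\phi^{-3}(\kappa\phi)^{-k}\qquad(k=0,1,2).
\end{equation}
Since $S_2\le1+V_3^{1/2}$, this gives $\phi^2(1+z+S_2)\lesssim\omega(e^{-2s}+\ell^{-1}e^{-s/2})$ before $T$. By \eqref{eq:Y},
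\begin{equation}\label{eq:Theta}
\Theta:=\int_0^T\phi^2(1+z+S_2)|Y-y|=O_p(\omega\ell^{-2}N^{-1/2}),\qquad\int_0^{s_0}|Y-y|=O_p(N^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: the second moment.}
The sum $S_2+Y$ is unchanged by nucleations, so its drift is the same as for $K=1$, namely $S_2^2-Y-V_4/n$. Its variance rate is $O(V_3(1+V_3)/n)$. Since $(z+y)'=z^2-y$, the difference $E_2=S_2+Y-z-y$ has drift
\[
(S_2+z)E_2-(1+z+S_2)(Y-y)-V_4/n.
\]
Multiplying by $\Phi\phi$ removes the first term. By \eqref{eq:int} and \eqref{eq:V},
\[
\frac1n\int_0^T\phi^2V_4\lesssim\frac{\omega^3\ell^{-2}}{N\delta_0^2},\qquad\frac1n\int_0^T\phi^4V_3(1+V_3)\lesssim\frac{\omega^2}{n\ell^2}\int_0^{s_0}(\phi+\psi^2)\lesssim\frac{\omega^2\ell^{-4}}{N\delta_0}.
\]
Now use $N\ge d^{-3}$, \eqref{eq:Theta} and Doob's inequality. They give $\sup_{s\le T}\phi^2|E_2|=O_p(\omega d^{7/6}\ell^{-2})$. So whp
\begin{equation}\label{eq:S2}
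|S_2-z|\le d^{8/7}\psi^2+|Y-y|\quad\text{for all }s\le T.
\end{equation}
In particular $\int_0^T|S_2-z|=o_p(1)$, so whp $|\log(\Phi/\phi)|<1$ at time $T$. Together with \eqref{eq:X}, this shows that whp $T=s_0$.

By \eqref{eq:S2}, \eqref{eq:Y} and Proposition \ref{prop:ode}, at time $s_0$ we have $1/S_2=1/z+O(d^{8/7})=\delta_0+o(d)$ whp. Also $x(s_0)\asymp\delta_0^2/(\omega^2\ell)$, which exceeds $x_0$ for large $n$. So \eqref{eq:X} gives the third assertion.

\medskip\noindent\emph{Step 3: the third moment.}
The sum $S_3+3Y$ is also unchanged by nucleations. Its drift is $3S_2S_3-3Y-3V_5/n$, and its variance rate is $O(V_5(1+V_3)/n)$. Thus $E_3=S_3+3Y-z_3-3y$ has drift
\[
3S_2E_3+3z_3(S_2-z)-(9S_2+3)(Y-y)-3V_5/n.
\]
Multiplying by $\Phi^3$ removes the first term. Since $\phi^3z_3\lesssim\phi^3+\ell^{-2}$, \eqref{eq:S2} shows that the next two terms contribute at most a constant times
\[
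\Theta+d^{8/7}\ell^{-2}\int_0^T\phi+\ell^{-2}\int_0^T|S_2-z|=o_p(\ell^{-2}).
\]
For the last term and the martingale, \eqref{eq:V} gives
\[
\frac1n\int_0^T\phi^3V_5\lesssim\frac{\omega^5\ell^{-2}}{N\delta_0^3},\qquad\frac1n\int_0^T\phi^6V_5(1+V_3)\lesssim\frac{\omega^6\ell^{-4}}{N\delta_0^3}.
\]
As $N\delta_0^3\ge1/d$, we get $\phi^3E_3=o_p(\ell^{-2})$ at time $s_0$, that is, $E_3(s_0)=o_p(\ell\delta_0^{-3})$. The second assertion follows, because $z_3(s_0)\sim A\delta_0^{-3}$ and $A\asymp\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For fixed $n$, the law of $\G_K$ is continuous at $K=0$, and by Theorem \ref{thm:const} so are $t_c$, $A$ and $B$. We may therefore replace $K=0$ by a sufficiently small $K(n)>0$.

Take $d=\max\{|\delta|,N^{-1/3}\}$, and define $s^\pm$ by $t(s^\pm)=t_c+B\delta\pm Bd^{5/4}$. Proposition \ref{prop:ode} gives $s^\pm=\tau+\delta+o(d)$. Since $N^{-1/2}=o(d^{5/4})$ and $B\asymp1/\ell$, \eqref{eq:Y} shows that whp
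\[
G(s^-)\subset\G_K^m\subset G(s^+).
\]

After time $s_0$, generate the process as follows. Each pair of vertices has an \emph{ordinary} Poisson clock of rate $1/n$ and a \emph{special} one of rate $b/n$. While both vertices are isolated, the edge is added when the special clock rings. Otherwise it is added when the ordinary clock rings.

Let $H$ be the graph on the isolated vertices of $G(s_0)$ whose edges are the pairs with a special ring in $(s_0,s^+]$. Given $G(s_0)$, it is a binomial random graph with mean degree $O(\delta_0\,b(Y-1/n)_+)$, which is $o_p(1)$ by \eqref{eq:chi}. A Galton--Watson tree with binomial offspring of small enough mean has a size whose exponential moment of order $2$ is bounded. Hence whp the components of $H$ satisfy $\sum|C|^3e^{|C|}\le\omega n$.

Let $\cB^-$ be the set of nontrivial components of $G(s_0)$, and let $\cB^+$ consist of these and the components of $H$. The weight of a block is its size. Join two blocks in $R^\pm$ if an ordinary clock between them rings in $(s_0,s^\pm]$. Given $G(s_0)$ and $H$, these are multiplicative graphs with $q^\pm=(s^\pm-s_0)/n$, and whp $\G_K^m$ is sandwiched between them.

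We now condition on $G(s_0)$ and $H$. By Proposition \ref{prop:moments}, and since $\omega\delta_0^2=o(d)$, whp both $\cB^+$ and $\cB^-$ satisfy
\begin{equation}\label{eq:input}
\frac n{\sigma_2}=\delta_0+o(d),\qquad nq=\delta_0+\delta+o(d),\qquad\sigma_3\sim nA\delta_0^{-3},\qquad\sum_iw_i^3e^{x_0w_i}\lesssim\omega\sigma_3.
\end{equation}

Suppose that $|\lambda|\to\infty$. Then $d=|\delta|$ for large $n$, and
\[
\epsilon\sim\delta/\delta_0\to0,\qquad\Lambda\sim|\lambda|^3,\qquad u\sim A\delta^{-2},\qquad\theta/x_0\asymp\omega^3d^{1/3}.
\]
By convexity, the sum in \eqref{eq:reg} is at most $(C\theta/x_0)\sum w_i^3e^{x_0w_i}=O(C\omega^4d^{1/3}\sigma_3)$. So Proposition \ref{prop:sandwich} applies, and it gives parts 1 and 3.

Suppose that $\lambda\to\lambda_0$, so that $d\asymp N^{-1/3}$. Divide the weights by $a=(n^2/A)^{1/3}$ and multiply $q$ by $a^2$. In terms of the original quantities, the conditions of Theorem \ref{thm:aldous} are
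\[
a^3\sigma_3/\sigma_2^3\to1,\qquad a^2(q-1/\sigma_2)\to\lambda_0,\qquad a\max_iw_i/\sigma_2\to0.
\]
The first two follow from \eqref{eq:input}. For the third, $\max w_i^4\le\sigma_4\lesssim\omega\sigma_3/x_0$, so
\[
(a\max w_i/\sigma_2)^4\lesssim\omega^4/(\delta_0N^{1/3})\to0.
\]
Hence, after division by $a$, the two outer sums in \eqref{eq:partial} have the same limit law. They are ordered, so their difference tends to $0$ in probability. Part 2 follows.\qed

\section{The second largest component for bounded-size rules}\label{sec:bsr}

In this section we prove Theorem \ref{thm:bsr}. Constants may depend on the rule. Let the steps occur at the points of a Poisson process of rate $n$. The number of steps by time $t=O(1)$ is $tn+O_p(\sqrt n)$, so by monotonicity \eqref{eq:RW} also holds at time $t_*-\delta$.

Call a component \emph{large} if it has more than $D$ vertices, and let $V_r$ now denote the contribution of the large components to $S_r$. Any two vertices are joined at rate at most $k^2/n$. Two vertices in large components are joined at rate exactly $\alpha/n$, where $\alpha=\alpha(t)\le k^2$ is a polynomial in the proportions of vertices in components of sizes $1,\dots,D$. In particular, $\alpha$ changes by $O(1/n)$ in each step.

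\subsection{The graph before the critical time}

Put $\delta_0=\rho\delta$ and $t_0=t_*-\delta_0$, at first for a fixed $\rho\ge1$. The drift of $S_2$ is $\alpha S_2^2+O(S_2+S_4/n)$, and its variance rate is $O(S_3^2/n)$. By \eqref{eq:RW} and monotonicity, the following hold whp uniformly on $[t_0,t_0+\delta_0/2]$:
\[
S_2=\frac{c_2+o(1)}{t_*-t},\qquad S_3=O(\delta_0^{-3}),\qquad S_4=O(\delta_0^{-5}),\qquad\alpha=\alpha(t_0)+O(\delta_0).
\]
Integrate the drift over this interval and multiply by $\delta_0$. Since $\delta_0^3n\to\infty$, the error terms and the martingale contribute $o_p(1)$, and we get $c_2=\alpha(t_0)c_2^2+o_p(1)$.

This holds for every fixed $\rho$. We can therefore let $\rho=\rho(n)\to\infty$ so slowly that $\rho\delta_0\to0$ and, whp at time $t_0$,
\begin{equation}\label{eq:calib}
\alpha=\frac{1+o(1/\rho)}{c_2},\qquad S_2=(1+o(1/\rho))\frac{c_2}{\delta_0},\qquad S_3=(1+o(1))\frac{c_3}{\delta_0^3}.
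\end{equation}
Put $\omega=\log\rho$.

\begin{lemma}\label{lem:bsr}
Whp, at time $t_0$ the large components satisfy $\frac1n\sum|C|^3e^{x|C|}=O(\omega^4\delta_0^{-3})$ for some $x=\Omega(\delta_0^2/\omega^4)$.
\end{lemma}

\begin{proof}
Define $F$, $X$, $\tilde X$ and $J$ as in the proof of Proposition \ref{prop:moments}, with all sums taken over large components. Let $x(0)=\kappa=\delta_0/\omega^3$ and $x'=-(\alpha J+C_1)x$.

As before, merges of two large components contribute at most $\alpha(x\tilde X+3X)J$ to the drift of $X$. A large component of size $a$ absorbs a small one at rate $O(a)$, and this changes $F(a)$ by $O((x+1/a)F(a))$. So these merges contribute at most $C_1(x\tilde X+3X)$ if $C_1$ is large enough. Merges of two small components contribute $O(1)$. Hence the drift of $x^3X$ is at most $O(\kappa^3)$, and whp $x^3X\le\omega\kappa^3$ on $[0,t_0]$.

Let $\Phi=\exp(-\int_0^t\alpha S_2)$ and $\eta_0=\frac14e^{-2Dk^2t_*}$. Let $T$ be the first time at which
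\[
t=t_0,\quad\text{or}\quad x^3X>\omega\kappa^3,\quad\text{or}\quad\Phi\le\delta_0/\omega,\quad\text{or}\quad\Phi S_2\le\eta_0.
\]
For $i\ge2$, before $T$ we have $(\Phi^{1-i})'\ge\eta_0\alpha\Phi^{-i}$, and so
\begin{equation}\label{eq:Phi}
\int_0^T\alpha\Phi^{-i}=O\big((\omega/\delta_0)^{i-1}\big).
\end{equation}
We have $J\le S_2+xX$. As long as $x\ge e^{-C_1t_*-1}\kappa\Phi$, \eqref{eq:Phi} gives $\int\alpha xX=O(\omega^2\kappa/\delta_0)=o(1)$. By continuity, this lower bound on $x$ holds on all of $[0,T]$. Consequently $V_3=O(\omega\Phi^{-3})$ and $V_4=O(\omega\Phi^{-4}/\kappa)$ before $T$.

No step decreases $S_2$. A merge of large components of sizes $a,a'$ increases $\log S_2$ by at least $f-f^2/2$, where $f=2aa'/(nS_2)$. Since $V_2\ge S_2-D$, the sum of the $f$'s has drift
\[
\alpha\,\frac{V_2^2-V_4/n}{S_2}\ge\alpha S_2-2Dk^2-\frac{\alpha V_4}{nS_2}.
\]
The sum of their squares has drift $O(\alpha V_3^2/(nS_2^2))$. By \eqref{eq:Phi}, and since $n\delta_0^3\ge\rho^3$,
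\[
\int_0^T\Big(\frac{\alpha V_4}{nS_2}+\frac{\alpha V_3^2}{nS_2^2}\Big)=O\Big(\frac{\omega^6}{n\delta_0^3}\Big)=o(1).
\]
It follows that $\log(\Phi S_2)\ge-2Dk^2t_*-o_p(1)$ at time $T$, so whp $\Phi(T)S_2(T)>\eta_0$. If $\Phi(T)\le\delta_0/\omega$, then $S_2(t_0)\ge\eta_0\omega/\delta_0$, contrary to \eqref{eq:calib}. So whp $T=t_0$, $x(t_0)=\Omega(\kappa\delta_0/\omega)$ and $X(t_0)=O(\omega^4\delta_0^{-3})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bsr}}

Let $t^\pm=t_*+\delta\pm\delta^{5/4}$. Whp step $(t_*+\delta)n$ occurs between these two times, and $\alpha$ stays between $\alpha^\pm=\alpha(t_0)\pm C_2\delta_0$ on $[t_0,t^+]$ for a suitable constant $C_2$.

Let $\cB^+$ be the set of components at time $t_0$, and let $\cB^-$ be the set of large ones. Give a vertex $v$ the weight $w_v=1$ if its block is large, and $w_v=\max\{1,2k^2c_2\}$ otherwise. The weight of a block is the sum of the weights of its vertices. On $[t_0,t^+]$ the pair $v,v'$ is then joined at rate at most $\alpha^+w_vw_{v'}/n$. If both blocks are large, the rate is at least $\alpha^-/n$. Generating the edges by thinning independent Poisson processes, we see that whp the graph is sandwiched, with $q^\pm=\alpha^\pm(t^\pm-t_0)/n$.

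The small blocks contribute $O(n)$ to $\sigma_2$, to $\sigma_3$ and to the sum in \eqref{eq:reg}. By \eqref{eq:calib}, both $(\cB^\pm,q^\pm)$ have
\[
\epsilon\sim1/\rho,\qquad\Lambda\asymp\delta^3n,\qquad u\sim(c_3/c_2)\delta^{-2},\qquad\theta\asymp\delta_0^2/\rho.
\]
By Lemma \ref{lem:bsr} and convexity, the large blocks contribute $O(C\omega^8\sigma_3/\rho)=o(\sigma_3)$ to \eqref{eq:reg}. Proposition \ref{prop:sandwich} now gives the theorem.\qed

\section{The process with a large bias}\label{sec:large}

In this section we prove Theorem \ref{thm:large}. Put $\nu_n=n/K$. In both parts of the theorem $m=o(n)$ and $m/(1+\nu_n)\to\infty$; in part 1 this follows from $m_c\sim2n/\sqrt{3K}$.

\subsection{A forest of Yule trees}

Divide all the rates of $G(s)$ by $Y$, and start the clock at the first edge. The jump chain is unchanged. Now each non-isolated vertex is joined to an isolated one at rate $1$, and nucleations occur at rate $\frac{\nu_n}2(Y-\frac1n)$. These two kinds of edges form a forest. Given the forest, the other edges appear independently, at rate $1/(nY)$ for each pair of non-isolated vertices.

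The forest is a thinned Yule process with immigration, a classical source of Poisson--Dirichlet limits \cite{Tav}. Let trees be born at time $T_0=0$ and at the points $T_1,T_2,\dots$ of a Poisson process of rate $\nu_n/2$. Their sizes $Z_i(s)$ are independent Yule processes started from $2$, with $Z_i=0$ before $T_i$. Give each tree $i\ge1$ a uniform mark in $[0,1]$, and keep it if its mark is at most $Y-\frac1n$ at its birth.

The martingale $e^{-(s-T_i)}Z_i(s)$ converges to a variable $\zeta_i$ with density $xe^{-x}$. The variance of its increment after age $a$ is $2e^{-a}$. As in the introduction, let $v_i=e^{-T_i}\zeta_i$, $V=\sum v_i$ and $p_i=v_i/V$. The sum $V$ has mean $2+\nu_n$ and variance $O(1+\nu_n)$, and $V\ge\zeta_0$. So $V/(1+\nu_n)$ and its inverse are both $O_p(1)$.

Let $s_*=\frac12\log(m/(1+\nu_n))$, which tends to infinity. Let $v_i^+$ and $v_i^-$ be the supremum and the infimum of $e^{-s}Z_i(s)$ over $s\ge s_*$. Reset $v_i^-$ to $0$ if the mark of tree $i$ exceeds $1-3m/n$. By Doob's inequality,
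\[
\E[v_i^+-v_i^-\mid T_i]\lesssim e^{-T_i}\big(\min\{1,e^{-(s_*-T_i)/2}\}+m/n\big).
\]
Summing over the Poisson process, we find that $p_i^\pm=v_i^\pm/V$ satisfy
\begin{equation}\label{eq:l1}
\sum_i(p_i^+-p_i^-)=o_p(1).
\end{equation}

Fix a small $\eta>0$, and define $s^\pm$ by $e^{s^\pm}V=(1\pm\eta)m$. Then $s^\pm=2s_*+O_p(1)$. Whp there are at most $2m$ non-isolated vertices until time $s^+$, so every tree with $v_i^->0$ is kept. By \eqref{eq:l1}, the forest has $(1\pm\eta+o_p(1))m$ vertices at time $s^\pm$. By time $s^+$ it has $O_p(1+\nu_ns_*)=o_p(m)$ trees, and there are $O_p(m^2/n)=o_p(m)$ other edges. So whp the $m$-th edge arrives between $s^-$ and $s^+$.

Trees $i$ and $j$ receive an edge between them at rate $Z_iZ_j/(nY)$. This rate integrates to at least $v_i^-v_j^-(e^{2s^-}-e^{2s_*})/(2n)$ by time $s^-$. By time $s^+$ it integrates to at most $(1+o(1))v_i^+v_j^+(s_*e^{2s_*}+\frac12e^{2s^+})/n$. Let $W_j^\pm$ be the component weights of the multiplicative graph on the trees born by time $s^+$, with weights $p_i^\pm$ and with $q^\pm=(1\pm3\eta)m^2/(2n)$. We obtain a coupling in which, whp,
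\begin{equation}\label{eq:largesand}
(1-\eta)\sum_{i\le j}W_i^-\le\frac1m\sum_{i\le j}L_i\le(1+\eta)\sum_{i\le j}W_i^++\frac jm.
\end{equation}
The omitted trees have $p_i^-=0$, so by \eqref{eq:l1} their total weight is $o_p(1)$.

\subsection{Proof of Theorem \ref{thm:large}}

Suppose first that $\nu_n\to\nu<\infty$. Rescaling a single Poisson process shows that $(p_i)$ converges in distribution, in the $\ell^1$ norm, to the vector defined for $\nu$. The law of the $j$ largest component weights of a multiplicative graph is continuous in $q$ and in the weight vector in $\ell^1$. Indeed, a set of blocks of small total weight is unlikely to meet any edge, so only finitely many blocks matter. Part 2 follows from \eqref{eq:l1} and \eqref{eq:largesand} by letting $\eta\to0$.

Now suppose that $\nu_n\to\infty$. For $a\ge0$, the law of large numbers for Poisson sums gives $V/\nu_n\to1$ and
\[
\frac1{\nu_n}\sum_iv_i(1-e^{-av_i})\to\frac12\int_0^\infty2e^{-s}\big(1-(1+ae^{-s})^{-3}\big)\,ds=\frac{a(3+2a)}{2(1+a)^2}=:h(a)
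\]
in probability. The function $v(1-e^{-av})$ is $2$-Lipschitz, so by \eqref{eq:l1} the same holds for $v_i^\pm$. Also $\sum(p_i^\pm)^2=o_p(1)$. Since $m^2K/n^2\to4r^2/3$, we have
\[
q^\pm p_i^\pm=\big(\tfrac23r_\pm^2+o_p(1)\big)v_i^\pm,\qquad\text{where }r_\pm^2=(1\pm3\eta)r^2.
\]
By Chebyshev's inequality, the walk of Lemma \ref{lem:walk} satisfies $Z(x)+x\to h(\frac23r_\pm^2x)$ in probability. The convergence is uniform in $x\ge0$, because both sides are monotone and tend to $1+o_p(1)$ at infinity.

The function $h(\frac23r^2x)-x$ is strictly concave, and it vanishes at $0$ with slope $r^2-1$. For $r>1$ its positive zero is $x=3a/(2r^2)$, where $3(1+a)^2=r^2(3+2a)$. Solving this quadratic gives $x=\beta(r)$. Hence the longest excursion has length $\beta(r_\pm)+o_p(1)$, and all the others have length $o_p(1)$. Part 1 follows from \eqref{eq:largesand} by letting $\eta\to0$.\qed

\section{Analytic estimates for the critical time}\label{sec:ode}

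In this section we prove Proposition \ref{prop:ode} and Theorem \ref{thm:const}.

\subsection{Estimates uniform in $K$}

We have $y=1/(1+b(e^s-1))$, and $1+g=1-y^2+by^2$ lies between $1$ and $b$. So $z$ increases from $1$ and blows up at a finite time. The function $\phi$ satisfies $\phi''=-g\phi$, with $\phi(0)=1$ and $\phi'(0)=-1$.

If $K\le1$, then $0\le g\le-y'$, so $\int g\le1$. Thus $-2\le\phi'\le-1$ and $\frac12\le\tau\le1$. Also $g\le b/(1+bs)^2\le1/(4s)$. If $K\ge1$, then $-1\le g\le0$ and $\tau\ge1$. In both cases $|g|\le1$ for $s\ge\frac14$.

Integrate $(1/z)'=-1-g/z^2$ backwards from $\tau$. For $\Delta\le\frac14$ this gives first $1/z\le2\Delta$, and then $|1/z-\Delta|\le\frac43\Delta^3$. By monotonicity, $z\asymp1/\Delta$ and $z=1/\Delta+O(1)$ on $[0,\tau)$. Since $(z-1)'\ge2(z-1)$, we also get
\begin{equation}\label{eq:z-1}
z-1\lesssim e^{2(s-\tau)}/\Delta.
\end{equation}
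Hence $\int_0^s(z-1)=\log(1/\Delta)+O(1)$, that is, $\phi\asymp e^{-s}\Delta$.

Differentiation verifies the identities
\begin{equation}\label{eq:QI}
z^2\phi^2-\phi^2=Q(s):=2\int_0^s(1+g)z\phi^2,\qquad\phi^3(z_3-1)=I(s):=3\int_0^s(z+g)\phi^3.
\end{equation}
Both integrands are positive, and $Q(\tau)=\phi'(\tau)^2\asymp e^{-2\tau}$. We claim that $Q(\tau)\asymp I(\tau)\asymp\ell^{-2}$, which also gives $e^\tau\asymp\ell$ and the stated bound on $z_3$.

For $K\le1$, both $Q(\tau)$ and $I(\tau)=1+3\int_0^\tau g\phi^3$ lie in $[1,4]$. For $K\ge1$ we have
\begin{equation}\label{eq:g}
\max\{b,\,be^sy^2\}\le1+g\le2be^s.
\end{equation}
This gives $Q(\tau)\asymp b$, and so $e^{-2\tau}\asymp b$. Then \eqref{eq:z-1} and \eqref{eq:g} give $(z+g)\phi^3\lesssim be^{-s}$, while $z+g\ge b$. So $I(\tau)\asymp b$, and the claim holds.

If $\Delta\le\frac14$, then $Q(\tau)-Q(s)\le2\phi^2$, $I(\tau)-I(s)\le2\phi^3$ and $\phi\asymp\Delta/\ell$. By \eqref{eq:QI},
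\[
z_3=Az^3(1+O(\Delta^2)),\qquad A=I(\tau)/Q(\tau)^{3/2}\asymp\ell.
\]

For $K\le1$, both $B$ and $t_c$ lie in $[\frac12,2]$. For $K\ge1$ we have $y\asymp1$ on $[0,\tau]$, so \eqref{eq:g} gives $B\asymp t_c\asymp be^\tau\asymp1/\ell$. Finally, $t''=-2gbe^sy$, which is $O(1/\ell)$ for $|s-\tau|\le\frac14$. This proves Proposition \ref{prop:ode} and the first assertion of Theorem \ref{thm:const}.

\subsection{The limits $K\to0$ and $K\to\infty$}

Let $K\to0$. For each fixed $\eta>0$ we have $\int_0^\eta g\to1$, and $g\to0$ uniformly on $[\eta,\infty)$. Hence $\phi'\to-2$ away from $s=0$, so $\tau\to\frac12$, $Q(\tau)\to4$ and $I(\tau)\to4$. It follows that $t_c\to\frac32$, $A\to\frac12$ and $B\to1$.

Let $K\to\infty$. On $[0,\tau]$ we have $be^{2s}\lesssim1$, and
\begin{equation}\label{eq:exp}
1+g=b(2e^s-1)+O(b^2e^{2s}),\qquad z\phi^2=e^{-2s}\big(1+O(be^{2s})\big).
\end{equation}
The second estimate follows from \eqref{eq:z-1} for $s\le\tau-1$, and from $z\phi^2\lesssim e^{-2s}$ for larger $s$. Integrating,
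\begin{equation}\label{eq:Q}
Q(s)=b(3-4e^{-s}+e^{-2s})+O(b^2e^s)=3b+O(be^{-s}).
\end{equation}
Now $\phi'^2=\phi^2+Q\asymp e^{-2s}\asymp\phi^2+b$. Using $\phi$ as the variable of integration, we obtain
\[
\tau=\int_0^1\frac{d\phi}{\sqrt{\phi^2+Q}}=\int_0^1\frac{d\phi}{\sqrt{\phi^2+3b}}+O\Big(\int_0^1\frac{b\,d\phi}{\phi^2+b}\Big)=\frac12\log\frac{4K}3+O(K^{-1/2}).
\]
By \eqref{eq:exp}, $B=2be^\tau+O(b)$ and
\[
t_c=2be^\tau-b\tau+O(b)=\frac4{\sqrt{3K}}-\frac{\log K}{2K}+O\Big(\frac1K\Big).
\]

It remains to find $A$. For fixed $s$ we have $\phi\to e^{-s}$ and $z\to1$. Since $z-1=Q/(\phi^2(z+1))$, \eqref{eq:exp} and \eqref{eq:Q} give $(z+g)/b\to\frac12(3e^{2s}-1)$. By dominated convergence,
\[
\frac{I(\tau)}b\to\frac32\int_0^\infty(3e^{-s}-e^{-3s})\,ds=4.
\]
As $Q(\tau)\sim3b$, we conclude that $A\sim4b/(3b)^{3/2}=4\sqrt K/(3\sqrt3)$. This completes the proof of Theorem \ref{thm:const}.\qed

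\section{Concluding remarks and open problems}\label{sec:end}

Theorems \ref{thm:main} and \ref{thm:bsr} give first-order asymptotics as $\delta\to0$. We have not determined the constant in the size of the largest non-giant component at a fixed distance from the critical time. Nor have we obtained its lower-order terms and limit law, which are known for the Bohman--Frieze process in part of the range \cite{KR}. It would be interesting to have these for all $K=o(n)$ and all $|\lambda|\to\infty$.

The fluctuations of the giant component are also left open. The analogy with the Erd\H{o}s--R\'enyi process suggests that in part 3 of Theorem \ref{thm:main} they are asymptotically normal, with variance $2n/\delta$ whatever the value of $K$.

In the process of \cite{AL}, the weight $K$ is given only to edges whose endpoints are both non-isolated. Its critical time is again of order $K^{-1/2}$, but its components do not grow as Yule trees. One may ask for which $K=K(n)$ its transition remains sharp.

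\begin{thebibliography}{99}
\bibitem{Ald} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.
\bibitem{AGLS} G. Amir, O. Gurel-Gurevich, E. Lubetzky and A. Singer, Giant components in biased graph processes, \emph{Indiana Univ. Math. J.} 59 (2010); arXiv:math/0511526.
\bibitem{AL} G. Amir and E. Lubetzky, On two biased graph processes, arXiv:math/0608097.
\bibitem{BBW} S. Bhamidi, A. Budhiraja and X. Wang, The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs, \emph{Probab. Theory Related Fields} 160 (2014), 733--796.
\bibitem{Bol} B. Bollob\'as, The evolution of random graphs, \emph{Trans. Amer. Math. Soc.} 286 (1984), 257--274.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.
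\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{JS} S. Janson and J. Spencer, Phase transitions for modified Erd\H{o}s--R\'enyi processes, \emph{Ark. Mat.} 50 (2012), 305--329.
\bibitem{KPS} M. Kang, W. Perkins and J. Spencer, The Bohman--Frieze process near criticality, \emph{Random Structures Algorithms} 43 (2013), 221--250; erratum, ibid.\ 46 (2015).
\bibitem{KR} M. Kang and O. Riordan, Counting subgraphs in bounded-size Achlioptas processes, arXiv:2605.09466.
\bibitem{Lim} V. Limic, The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes, \emph{Bernoulli} 25 (2019); arXiv:1601.01325.
\bibitem{Luc} T. {\L}uczak, Component behavior near the critical point of the random graph process, \emph{Random Structures Algorithms} 1 (1990), 287--310.
\bibitem{RW} O. Riordan and L. Warnke, The phase transition in bounded-size Achlioptas processes, arXiv:1704.08714.
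\bibitem{SW} J. Spencer and N. Wormald, Birth control for giants, \emph{Combinatorica} 27 (2007), 587--628.
\bibitem{Tav} S. Tavar\'e, The birth process with immigration, and the genealogical structure of large populations, \emph{J. Math. Biol.} 25 (1987), 161--168.
\end{thebibliography}

\end{document}
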